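\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rk}[Thm]{Remark}
\newcommand{\pt}{\partial}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega_n}
\newcommand{\mi}{m_{\rm iso}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\hg}{\hat g}
\newcommand{\hh}{\hat h}

\begin{document}
\title{Conservation of mass under the Ricci flow\\ without decay assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the mass of an ALE manifold along the Ricci flow when no rate of decay is prescribed. In every dimension $n\ge3$, we show that Huisken's isoperimetric mass, finite or not, is constant along a flow of bounded curvature, provided the negative part of the initial scalar curvature is integrable. For nonnegative scalar curvature, the initial metric need only be continuous. We also show that the ADM mass in a fixed chart and the integrability of the scalar curvature are preserved for every asymptotic order $\tau>\frac{n-4}2$. Both of these statements fail at $\tau=\frac{n-4}2$ when $n\ge5$.
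\end{abstract}

\section{Introduction}

Hamilton's Ricci flow $\pt_tg=-2Rc$ has become a standard tool in problems about mass, where it is used to smooth a metric while keeping its scalar curvature nonnegative. In such applications one needs to know that the flow does not change the mass. This has been proved for metrics that approach the Euclidean metric at a definite rate. The purpose of this paper is to remove the rate.

Let $(M^n,g)$, $n\ge3$, be complete and connected, with $M=M_0\cup M_\infty$, $M_0$ compact and $M_\infty\simeq(\Rn-B)/\Gamma$. Here $B$ is a ball about the origin and $\Gamma\subset O(n)$ is a finite group acting freely on the sphere. We call $g$ \emph{asymptotically locally Euclidean} (ALE, or AE if $\Gamma$ is trivial) if in such a chart
\begin{equation}\label{ale}
g_{ij}-\delta_{ij}\to0\qquad\text{as }r=|x|\to\infty.
\end{equation}
This is weaker than the usual definition. We say that $g$ has \emph{order} $\tau>0$ if in addition $\pt^k(g-\delta)=O(r^{-\tau-k})$ for $k=0,1,2$.

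Let $\om$ be the area of the unit sphere in $\Rn$. The ADM mass \cite{ADM,B}, normalized as in \cite{DM}, is
\begin{equation}\label{adm}
m(g)=\lim_{r\to\infty}\frac1{4\om|\Gamma|}\int_{S_r}(\pt_jg_{ij}-\pt_ig_{jj})\nu^i .
\end{equation}
Under weak hypotheses it is customary to average over the radius \cite{LL,BG1,LF}. For $\varphi\in C_c^\infty(\Rn)$, radial and constant near $0$, put $\varphi_r=\varphi(\cdot/r)$ and
$$
\cM(g,\varphi_r)=\frac1{4\om|\Gamma|}\int(g_{ij}-\delta_{ij})(\pt_i\pt_j\varphi_r-\delta_{ij}\Delta\varphi_r)\,dx .
$$
We say that \emph{$m(g)$ exists} in the chart if $\cM(g,\varphi_r)\to m(g)\varphi(0)$ for all such $\varphi$, with $m(g)\in\mathbb R$. By integration by parts, this agrees with (\ref{adm}) whenever that limit is finite.

For slow decay the ADM mass depends on the chart. An invariant substitute, which needs only (\ref{ale}) and the continuity of $g$, is Huisken's \emph{isoperimetric mass} \cite{Hu,JLU}. Written as a deficit of perimeter, it is
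\begin{equation}\label{iso}
\mi(g)=\limsup_{V(\Omega)\to\infty}\frac{\om\rho^{n-1}/|\Gamma|-P(\Omega)}{\om\rho},
\qquad\text{where }V(\Omega)=\frac{\om\rho^n}{n|\Gamma|}.
\end{equation}
Here $\Omega$ ranges over bounded sets, with volume $V(\Omega)$ and perimeter $P(\Omega)$. For AE three-manifolds of order $\tau>\frac12$ with $R\ge0$, it equals the ADM mass \cite{JL,CESY,BFM}.

Dai and Ma \cite{DM} proved that the ADM mass is invariant under the Ricci flow if $R\in L^1$ and $\tau>\max\{n-3,\frac{n-2}2\}$, and under some variants of these hypotheses; see also \cite{OW}. McFeron and Sz\'ekelyhidi \cite{MS} reached the whole classical range $\tau>\frac{n-2}2$, $R\in L^1$; see also \cite{Li}. Burkhardt-Guim \cite{BG1,BG2} controlled the change of an averaged mass along the Ricci--DeTurck flow of a continuous metric with $g-\delta=O(r^{-\tau})$, again for $\tau>\frac{n-2}2$.

Our main result is as follows. We write $R_-=\max\{-R,0\}$.

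\begin{Thm}\label{main}
Let $g(t)$, $0\le t\le T$, be a Ricci flow on $M^n$ with bounded curvature, and let $g(0)$ satisfy (\ref{ale}). Then:

A) Every $g(t)$ satisfies (\ref{ale}) in the same chart.

B) If $R_-(0)\in L^1$, then $R_-(t)\in L^1$. In this case $R(t)\in L^1$ if and only if $R(0)\in L^1$ and $\int_0^t\int_M|Rc|^2<\infty$.

C) Suppose that $\int_{B_r-B}|\pt g(0)|^2\,dx=o(r^2)$. If $m(g(t))$ exists for one $t$, then it exists for all $t$ and is constant. No hypothesis on $R$ is needed.

D) If $R_-(0)\in L^1$, then $\mi(g(t))\in(-\infty,+\infty]$ is constant. No decay beyond (\ref{ale}) is needed.
\end{Thm}

The proof of D) also identifies the conserved quantity.

\begin{Thm}\label{ident}
Let $g$ be a smooth ALE metric with bounded curvature and $R_-\in L^1$. Then $\mi(g)<\infty$ if and only if $R\in L^1$ and there is a chart satisfying (\ref{ale}) in which $\pt g\in L^2$. In that case $m(g)$ exists in every such chart, and $\mi(g)$ equals $m(g)$ if $\Gamma\ne\{1\}$ and $\max\{m(g),0\}$ if $\Gamma=\{1\}$.
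\end{Thm}

For nonnegative scalar curvature we can dispense with smoothness too.

\begin{Thm}\label{cont}
Let $g_0$ be a continuous ALE metric, and let $\hg(t)$, $0<t\le T$, be Simon's Ricci--DeTurck flow \cite{Si} starting at $g_0$, with a background metric that is Euclidean near infinity. If $R(\hg(t))\ge0$ for $t>0$, then $\mi(\hg(t))=\mi(g_0)$ for all $t$.
\end{Thm}

The decay $|Rm|=O(r^{-2-\tau})$ is preserved by the flow \cite[Section 3]{DM}. Hence B) and C) have the following consequence.

\begin{Cor}\label{cor}
In Theorem \ref{main}, let $g(0)$ have order $\tau>\frac{n-4}2$; for $n=3,4$ this allows every $\tau>0$. Then the condition $R\in L^1$ is preserved, and the ADM mass is invariant whenever it exists.
\end{Cor}

This range is optimal, and the hypothesis of D) cannot be omitted.

\begin{Thm}\label{sharp}
On $\Rn$ there are Ricci flows of bounded curvature, with AE initial metric, of each of the following kinds.

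i) For $n\ge5$: $g(0)$ has order $\frac{n-4}2$, and the limit (\ref{adm}) for $g(t)$ equals $-ct$ with $c>0$.

ii) For $n\ge5$: $g(0)$ is scalar flat of order $\frac{n-4}2$, and $R(t)\notin L^1$ for $t>0$.

iii) For $n\ge3$: $\mi(g(t))$ is finite and not constant.
\end{Thm}

Let us explain why no rate is needed in D). We replace the flow by one on $\Rn$ that exists for all time and is exponentially close to it at spatial infinity. Finite isoperimetric mass gives a lower bound for Perelman's entropy, as in the proof of pseudolocality \cite{P}. The main estimate, Lemma \ref{key}, bounds the space-time integral of $|Rm|^2$ \emph{linearly} by the entropy. It forces $R\in L^1$ and $\int_0^\infty\!\int|Rc|^2<\infty$. Conversely, under these two conditions we express $\mi$ through $\lim_{t\to\infty}\int R\,dV$, in analogy with Li's formula for the ADM mass \cite{Li}. Neither the conditions nor the limit depend on the starting time.

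Constants $C,c$ may depend on the given flow. We fix a small $\eps=\eps(n)>0$; a constant multiplying $\eps$ depends only on $n$.

\section{Preliminaries}

From now on, volumes, perimeters and integrals on $M$ are multiplied by $|\Gamma|$, so that they agree with those on the cover of the end. The \emph{volume radius} $\rho$ of a set is then defined by $V=\om\rho^n/n$. For a $\Gamma$-invariant metric on $\Rn$, we define $\mi$ using $\Gamma$-invariant sets.

Let $H(x,t;y,s)$ be the heat kernel of a complete Ricci flow with bounded curvature. From $(\pt_t-\Delta)R=2|Rc|^2$ we have
\begin{equation}\label{rep}
R(x,t)=\int H(x,t;\cdot,0)R\,dV_0+2\int_0^t\!\!\int H(x,t;\cdot,s)|Rc|^2\,dV_s\,ds.
\end{equation}
Moreover,
\begin{equation}\label{fwd}
\int H\,dV_s(y)=1,\qquad \frac d{dt}\int H\,dV_t(x)=-\int RH\,dV_t(x).
\end{equation}

Let $g$ be a smooth ALE metric with bounded curvature. Lift it to $\Rn-B$ and cut off $g-\delta$ inside a large ball. This gives an invariant metric $\delta+h_0$ on $\Rn$, equal to $g$ near infinity, with $\sup|h_0|$ as small as we wish. By Koch and Lamm \cite[Theorem 4.3]{KL}, the Ricci--DeTurck equation
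\begin{equation}\label{rdt}
\pt_t\hh=\hg^{ab}\pt_a\pt_b\hh+O(|\pt\hh|^2),\qquad \hg=\delta+\hh,\quad \hh(0)=h_0,
\end{equation}
has a solution for all $t\ge0$, with $t^{k/2}|\pt^k\hh|\le C(n,k)\sup|h_0|$ for all $k$. It is invariant, and it is smooth up to $t=0$ since $h_0$ is smooth. We arrange that
\begin{equation}\label{small}
|\pt^k\hh|\le\eps t^{-k/2},\qquad 0\le k\le3 .
\end{equation}
Let $W^k=\hg^{ij}\hat\Gamma^k_{ij}$, and solve $\pt_t\Phi_t=-W\circ\Phi_t$ with $\Phi_0={\rm id}$. Then $\tilde g(t)=\Phi_t^*\hg(t)$ is a complete Ricci flow, and
$$
|\Phi_t(x)-x|\le C\eps\sqrt t,\qquad |Rm|\le C\eps/t,\qquad|\nabla Rm|\le C\eps t^{-3/2}.
$$
By \cite[Theorem 3.1]{Ch}, a complete flow with $|Rm|\le C/t$ and bounded initial curvature has bounded curvature. We call $\tilde g$ a \emph{model flow} of $g$. We use the same name for $\tilde g(t_0+t)$, which has the same properties in the coordinates $\Phi_{t_0}$.

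Suppose a flow has $|Rm|\le C/t$ and is noncollapsed at scale $\sqrt t$, as a model flow is. Shi's estimates \cite{Shi} and interior estimates for the equations of $Rc$ and $R$ give, with $Q=B_{g(t)}(p,2\sqrt t)\times[t/2,t]$,
\begin{align}
\sup_{B_{g(t)}(p,\sqrt t)}t^k|\nabla^kRc|^2(t)&\le C_k\,t^{-1-n/2}\iint_Q|Rc|^2,\label{locRc}\\
\sup_{B_{g(t)}(p,\sqrt t)}\big(|R|+\sqrt t\,|\nabla R|\big)(t)&\le C\,t^{-1-n/2}\iint_Q\big(|R|+t|Rc|^2\big).\label{locR}
\end{align}

The next lemma is a local form of Kotschwar's uniqueness argument \cite{Ko}.

\begin{Lem}\label{local}
Let $g(t)$ be as in Theorem \ref{main}, and let $\tilde g(t)$ be a model flow of $g(0)$. Then $|g(t)-\tilde g(t)|\le Ce^{-c|x|}$ near infinity, for $0\le t\le T$.
\end{Lem}

\begin{proof}
Put $k=g-\tilde g$, $A=\nabla-\tilde\nabla$ and $Z=Rm-\widetilde{Rm}$ on the region where the initial metrics agree. The computation in \cite{Ko}, with Shi's bound $|\nabla Rm|\le Ct^{-1/2}$ for both flows, gives
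\begin{gather*}
|\pt_tk|\le C|Z|,\qquad|\pt_tA|\le C(t^{-1/2}|k|+|A|+|\nabla Z|),\\
|(\pt_t-\Delta)Z-{\rm div}\,U|\le C(|k|+t^{-1/2}|A|+|Z|),
\end{gather*}
where $|U|\le C(t^{-1/2}|k|+|A|)$. Fix a cutoff $\zeta$ supported in this region and equal to $1$ near infinity, and set
$$
E(t)=\int\big(t^{-1}|k|^2+t^{-1/2}|A|^2+|Z|^2\big)\zeta^2e^{-2|x-p|}\,dV_t .
$$
Since $|k|\le Ct$ and $|A|\le C\sqrt t$, we have $E(0+)=0$. Integrating by parts and absorbing the terms in $\nabla Z$ gives $E'\le Ct^{-1/2}E+Ce^{-2|p|}$, the last term coming from $\nabla\zeta$. Thus $E\le Ce^{-2|p|}$. As $|\nabla k|\le C|A|\le C$, we get $|k|^{n+2}(p)\le C\int_{B(p,1)}|k|^2\le Ce^{-2|p|}$.
\end{proof}

Let $\Omega\subset\Rn$ be a bounded invariant set of finite perimeter, with reduced boundary $\Sigma$ and Euclidean volume radius $\rho$. For $\theta\ge1$, we call $\Omega$ \emph{$\theta$-regular} if
$$
\mathcal H^{n-1}(\Sigma\cap B(x,s))\le\theta\min\{s,\rho\}^{n-1}\qquad\text{for all }x,s.
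$$

\begin{Lem}\label{reg}
Let $g$ be a continuous invariant metric on $\Rn$ with $\Lambda^{-1}\delta\le g\le\Lambda\delta$. Every bounded invariant $\Omega$ lies in a bounded invariant $\Omega'$ with $P_g(\Omega')\le P_g(\Omega)$ and $\mathcal H^{n-1}(\pt^*\Omega'\cap B(x,s))\le C\Lambda^{n-1}s^{n-1}$ for all $x,s$. Consequently, $\mi$ can be computed with $\theta$-regular sets for a fixed $\theta$. It depends only on the end, and is unchanged by exponentially decaying perturbations of the metric.
\end{Lem}

\begin{proof}
Take a centered ball $B'\supset\Omega$, and let $\Omega'$ minimize $P_g$ among invariant sets between $\Omega$ and $B'$. The density bound follows by comparison with the union of $\Omega'$ and the convex sets $B'\cap B(\gamma x,s)$, $\gamma\in\Gamma$.

For each real $k$, the function $\rho^{n-1}-k\rho$ is eventually increasing. So in (\ref{iso}) nothing is lost if we replace a set by one whose volume is at least $V-O(1)$ and whose perimeter is at most $P+O(1)$. We may therefore add a fixed compact set, replace the result by the centered ball of equal volume if that has smaller perimeter, and then pass to $\Omega'$. The sets so obtained are $\theta$-regular, and their boundaries lie in the end. An exponentially decaying perturbation changes their volumes and perimeters by $O(1)$.
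\end{proof}

By these two lemmas, it suffices to prove A), C) and D) for model flows.

\section{ALE and integrability are preserved}

\begin{proof}[Proof of Theorem \ref{main} A)]
By (\ref{rdt}) and (\ref{small}), $(\pt_t-\hg^{ab}\pt_a\pt_b)|\hh|^2\le0$. The maximum principle on $B(p,s)$ gives
\begin{equation}\label{barrier}
|\hh|^2(y,t)\le\sup_{B(p,s)}|h_0|^2+s^{-2}\big(|y-p|^2+4nt\big).
\end{equation}
Taking $s=|p|/2$, we see that $\hh\to0$ at infinity, uniformly on $[0,T]$. By interpolation, the curvature tends to $0$ at infinity for each $t>0$. It is also bounded, so $\int_0^T|Rc|\,dt\to0$ at infinity by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} B)]
By (\ref{fwd}), $C^{-1}\le\int H\,dV_t(x)\le C$. Split $R(0)$ in (\ref{rep}) into its positive and negative parts, integrate in $x$, and apply Tonelli's theorem to each of the three terms. Both assertions follow.
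\end{proof}

When these terms are finite, (\ref{rep}) and (\ref{fwd}) also give, in integrated form,
\begin{equation}\label{total}
\frac d{dt}\int R\,dV=\int(2|Rc|^2-R^2)\,dV .
\end{equation}
We shall need bounds that are uniform in time.

\begin{Lem}\label{ker}
For a model flow with $R_-(0)\in L^1$ we have $\int H\,dV_t(x)\le C$ for all $s<t$, and $H(x,L;\cdot,t)\le CL^{-n/2}$ for $t\le L/2$.
\end{Lem}

\begin{proof}
Rescale $[L/2,L]$ to unit length and use the coordinates $\Phi_t$. The heat equation is then uniformly parabolic with uniformly smooth coefficients. Hence $H(x,L;\cdot,L/2)$ satisfies two-sided Gaussian bounds. By the maximum principle for the conjugate heat equation,
$$
H(x,L;\cdot,t)\le CL^{-n/2}\exp\int_t^{L/2}\sup R_-\,ds .
$$
For $L\ge1$ the right side is at most $CL^{-n/2+C\eps}$. By (\ref{rep}), $R_-(L)\le CL^{-n/2+C\eps}$. Since $n\ge3$, it follows that $\int_0^\infty\sup R_-\,ds<\infty$. Together with (\ref{fwd}), this gives both bounds.
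\end{proof}

\section{The change of the ADM mass}

We begin with an energy estimate for (\ref{rdt}). Put
$$
e(r)=\sup_{t\le T}\int_{B_r}|\pt\hh|^2+\int_0^T\!\!\int_{B_r}\big(|\pt^2\hh|^2+|\pt\hh|^4\big).
$$

\begin{Lem}\label{energy}
If $\int_{B_r}|\pt h_0|^2=o(r^2)$, then $e(r)=o(r^2)$ and $\sup_{t\le T}\int_{B_r}|\hh|^2=o(r^4)$. If $\pt h_0\in L^2$, then $e(r)\le C(n)\|\pt h_0\|_2^2$ for all $r$ and $T$.
\end{Lem}

\begin{proof}
Let $\zeta$ be a cutoff between $B_r$ and $B_{2r}$. Integration by parts and $|\hh|\le\eps$ give
\begin{align*}
\int\zeta^2|\pt\hh|^4&\le C\eps^2\int\big(\zeta^2|\pt^2\hh|^2+|\pt\zeta|^2|\pt\hh|^2\big),\\
\int\zeta^2|\pt^2\hh|^2&\le\int\big(2\zeta^2|\Delta\hh|^2+C|\pt\zeta|^2|\pt\hh|^2\big).
\end{align*}
Multiplying (\ref{rdt}) by $-\pt_a(\zeta^2\pt_a\hh)$ and using these inequalities, we obtain
$$
e(r)\le C(n)\int_{B_{2r}}|\pt h_0|^2+C(n)r^{-2}\int_0^T\!\!\int_{B_{2r}}|\pt\hh|^2 .
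$$
The last integral is at most $Te(2r)$. It is also $O(r^n)$, as one sees by multiplying (\ref{rdt}) by $\zeta^2\hh$. Iterating $n$ times and letting $r\to\infty$ proves both statements about $e$.

Since $\int_0^T\!\int_{B_r}|\pt_t\hh|^2\le Ce(r)$, it remains to see that $\int_{B_r}|h_0|^2=o(r^4)$. For $n\le4$ this follows from $h_0\to0$. For $n\ge5$, the Poincar\'e inequality shows that the averages of $h_0$ over consecutive dyadic annuli differ by $o(r^{(4-n)/2})$. The averages tend to $0$, so they are themselves $o(r^{(4-n)/2})$. A second use of the Poincar\'e inequality finishes the proof.
\end{proof}

That the averaged flux almost solves a heat equation along the Ricci--DeTurck flow was observed in \cite{BG1}. Lemma \ref{energy} controls the error under our weaker hypothesis.

\begin{proof}[Proof of Theorem \ref{main} C)]
Write (\ref{rdt}) as
$$
\pt_t\hh=\Delta\hh+\pt_a\big((\hg^{ab}-\delta^{ab})\pt_b\hh\big)+O(|\pt\hh|^2),
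$$
and put $\cM_j(t)=\cM(\hg(t),(\Delta^j\varphi)_r)$. Then, uniformly on $[0,T]$,
$$
|\cM_j'-r^{-2}\cM_{j+1}|\le C\int_{B_{Cr}}\big(r^{-2}|\pt\hh|^2+r^{-3}|\hh||\pt\hh|\big)=o(1).
$$
Suppose that $m(\hg(s))$ exists. Then $\cM_j(s)=O(1)$ for each $j$. Starting from the trivial bound $\cM_n=O(r^{n-2})$ and descending in $j$, we find $\cM_1=O(1)$ on $[0,T]$. Hence $\cM_0(t)-\cM_0(s)\to0$, that is, $m(\hg(t))=m(\hg(s))$.

It remains to show that $\cM(\tilde g(t),\varphi_r)-\cM(\hg(t),\varphi_r)\to0$. On $[0,T]$ both metrics are uniformly equivalent to $\delta$, so the maps $\Phi_t$ are uniformly bi-Lipschitz. Let $\xi=\Phi_t-{\rm id}$. Since $|W|\le C|\pt\hh|$ and $|\pt W|\le C(|\pt^2\hh|+|\pt\hh|^2)$, Lemma \ref{energy} gives $\int_{B_r}(|\xi|^2+|\pt\xi|^2)=o(r^2)$. Now
$$
\tilde g_{ij}-\hg_{ij}=(\pt_i\xi_j+\pt_j\xi_i)+(\hh\circ\Phi_t-\hh)_{ij}+(\hh\circ\Phi_t)*\pt\xi+O(|\pt\xi|^2).
$$
We pair this with $\pt_i\pt_j\varphi_r-\delta_{ij}\Delta\varphi_r$, which is divergence free and $O(r^{-2})$. The first term contributes $0$, and the last contributes $o(1)$. The second equals $-\int_0^t(\pt_k\hh(t)W^k(s))\circ\Phi_s\,ds$, whose norm in $L^1(B_{Cr})$ is $o(r^2)$. After integration by parts, the third contributes at most $C\int_{B_{Cr}}(r^{-2}|\pt\hh|\circ\Phi_t+r^{-3}|\hh|\circ\Phi_t)|\xi|=o(1)$.
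\end{proof}

At the critical order the quadratic terms no longer vanish in the limit.

\begin{proof}[Proof of Theorem \ref{sharp}]
i) Let $\tau=\frac{n-4}2$ and let $w\neq0$ be a small algebraic Weyl tensor. Following a construction used in \cite{Br}, take $g(0)=\delta+h$ with
$$
h_{ij}=r^{-n/2}w_{ikjl}x^kx^l\qquad(r\ge1).
$$
There $h$ is homogeneous of degree $-\tau$, trace free and divergence free. Also $h_{ij}x^j=0$ and $\Delta h=-\kappa r^{-2}h$, where $\kappa=n(n+4)/4$. The linear part of $Rc(0)$ is thus $E=\frac12\kappa r^{-2}h$, and
$$
R(0)=-\tfrac14|\pt h|^2-\tfrac12\pt_i\pt_j(h_{ik}h_{kj})+\tfrac12\Delta|h|^2+O(r^{-3\tau-2}).
$$
Write $\int_{S_r}|h|^2=br^3$, with $b>0$. The integrals of $|\pt h|^2$, $\pt_i\pt_j(h_{ik}h_{kj})$ and $\Delta|h|^2$ over $S_r$ are $(\kappa+4-n)br$, $-2br$ and $2(4-n)br$. These three functions are homogeneous of degree $2-n$, so
$$
\int_{S_r}\pt_rR(0)\to\tfrac14(n-2)(\kappa+3n-16)b .
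$$
By \cite[Theorem 2.2]{Li}, the bounds $\pt^k(g(t)-\delta)=O(r^{-\tau-k})$, for all $k$, persist on $[0,T]$. Integrating the evolution equations repeatedly gives, with corresponding bounds on derivatives,
\begin{gather*}
g(t)-g(0)=O(r^{-\tau-2}),\qquad Rc(t)-Rc(0)=O(r^{-\tau-4}),\\
R(t)-R(0)=O(r^{-2\tau-4}).
\end{gather*}
Expanding the contracted Bianchi identity to second order, and using $\nu^i\pt_kE_{ij}=-E_{kj}/r$, we find
\begin{align*}
\frac d{dt}\int_{S_r}&(\pt_jg_{ij}-\pt_ig_{jj})\nu^i\\
&=\int_{S_r}\big(\pt_rR+2\pt_r\langle h,E\rangle-2h_{jk}\nu^i\pt_kE_{ij}-\langle\pt_rh,E\rangle\big)+o(1)\\
&=\tfrac14(n-2)(\kappa+3n-16)b-\tfrac14(3n-8)\kappa b+o(1)\\
&=-\tfrac18\big(n^2(n-5)+32(n-2)\big)b+o(1).
\end{align*}
The flux vanishes at $t=0$, which proves i).

ii) The scalar curvature of $\delta+h$ is small and $O(r^{2-n})$. As $0<n-4<n-2$, the weighted theory of the Laplacian \cite{B} gives $v=1+O(r^{4-n})$, with corresponding bounds on derivatives, such that $v^{4/(n-2)}(\delta+h)$ is scalar flat. Along the flow of this metric we still have $Rc=E+o(r^{-n/2})$, so $Rc\notin L^2$. Now apply Theorem \ref{main} B).

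iii) Take $h_0=a\chi(r)r^{2-n}(\sin r)\,\delta$, where $a>0$ is small and $\chi$ cuts off the origin. Centered balls of radius $r$ with $\sin r=-1$ give $\mi(g(0))\ge\frac{n-1}2a$. On bounded time intervals, the barrier $Ce^{Ct}(1+r^2)^{2-n}$ for $|\hh|^2$ and Schauder estimates give $\pt^k\hh=O(r^{2-n})$ for $k\le2$. Thus $\hh-e^{-t}h_0$ solves a heat equation with source $O(r^{1-n})$, and is itself $O(r^{1-n})$. For a $\theta$-regular set, the $\hg(t)$-perimeter and volume therefore differ from the Euclidean ones by at most $C(n)ae^{-t}\rho+o(\rho)$ and $C(n)ae^{-t}\rho^2+o(\rho^2)$. By Lemma \ref{reg} and the Euclidean isoperimetric inequality, $|\mi(g(t))|\le C(n)ae^{-t}$. Taking $t$ large proves iii).
\end{proof}

\section{Finite mass gives finite energy}

\begin{Def}
A model flow has \emph{finite energy} if $R(0)\in L^1$ and $\int_0^\infty\!\int|Rc|^2\,dV\,dt<\infty$.
\end{Def}

The aim of this section is the following.

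\begin{Prop}\label{fin}
A model flow with $R_-(0)\in L^1$ and $\mi(g(0))<\infty$ has finite energy.
\end{Prop}

Fix $L$ and put $\sigma=L-t$. Let $u=(4\pi\sigma)^{-n/2}e^{-f}$ be a solution of $-\pt_tu=\Delta u-Ru$ with $\int u\,dV=1$, and set
$$
S=Rc+\nabla^2f-\frac g{2\sigma},\qquad \cW(t)=\int\big(\sigma(|\nabla f|^2+R)+f-n\big)u\,dV .
$$
Perelman's monotonicity formula \cite{P} gives, for $t_1<t_2$,
\begin{equation}\label{mono}
\cW(t_1)+2\int_{t_1}^{t_2}\sigma\int|S|^2u\,dV\,dt\le\cW(t_2).
\end{equation}
We use it on complete flows of bounded geometry (see \cite{CTY,Z}), in two cases. Either $u=H(x,L;\cdot,\cdot)$, and then $\cW\le0$, or $\sqrt u$ is smooth with compact support at time $t_2$. By Fatou's lemma, $t_1$ may be the initial time.

\begin{Lem}\label{key}
Let $g(t)$, $0\le t<L$, be a complete Ricci flow with bounded curvature, such that $|Rm|\le C\eps/t$ and $|\nabla Rm|\le t^{-3/2}$. Then
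$$
\int_0^L\!\!\int|Rm|^2u\,dV\,dt\le\frac{C(n)}L\int_0^L\sigma\int|S|^2u\,dV\,dt .
$$
\end{Lem}

\begin{proof}
Rescale so that $L=1$. Let $\|\cdot\|$ be the norm of $L^2(u\,dV_t)$, and put
$$
a_k=\|\nabla^kRm\|,\qquad s=\|S\|,\qquad Y=\int_0^1a_0^2\,dt,\qquad Z=\int_0^1\sigma s^2\,dt .
$$
Then $Y<\infty$, and we may assume $Z<\infty$. The evolution equations of $Rm$ and $\nabla Rm$ give
\begin{equation}\label{ode}
|(a_0^2)'+2a_1^2|\le C\eps a_0^2/t,\qquad(a_1^2)'+2a_2^2\le C\eps a_1^2/t .
\end{equation}
Multiplying these by $t$ and $t^2$ respectively and integrating, we get
\begin{equation}\label{up}
\int_0^1(ta_1^2+t^2a_2^2)\,dt\le CY .
\end{equation}
Since $t^{-C\eps}a_0^2$ is nonincreasing, $Y\le C\int\sigma^2a_0^2\,dt$. Multiplying the first inequality of (\ref{ode}) by $t\sigma^2$, integrating, and absorbing $C\eps Y$, we therefore obtain
\begin{equation}\label{down}
Y\le C\int_0^1t\sigma^2\big(a_1^2+a_0^2/\sigma\big)\,dt .
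\end{equation}

We bound the integrand by an elliptic identity. The variation of the $(0,4)$-tensor $Rm$ in a direction $v$ has the form $\nabla^2v+v*Rm$, where $\nabla^2v$ stands for a linear expression in second derivatives. For $v=-2S=-2Rc-\cL_{\nabla f}g+g/\sigma$, this variation also equals $\Delta Rm+Rm*Rm-\cL_{\nabla f}Rm+Rm/\sigma$. Since $\cL_{\nabla f}Rm=\nabla_{\nabla f}Rm+2Rm/\sigma+(S-Rc)*Rm$, it follows that
$$
\Delta Rm-\nabla_{\nabla f}Rm-Rm/\sigma=\nabla^2S+S*Rm+Rm*Rm .
$$
Pairing with $u\,Rm$ and integrating by parts gives
\begin{equation}\label{boch}
a_1^2+a_0^2/\sigma\le Cs\,\|u^{-1}\nabla^2(uRm)\|+C\eps t^{-1}(s+a_0)a_0 .
\end{equation}
To handle the derivatives of $u$, we integrate $\phi^2|\nabla f|^2u=-\phi^2\langle\nabla f,\nabla u\rangle$ by parts and get
\begin{equation}\label{wt}
\|\phi\nabla f\|^2\le4\|\nabla\phi\|^2+2\int\phi^2|\Delta f|\,u\,dV .
\end{equation}
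For almost every $t$ we have $\nabla^2f\in L^2(u\,dV)$. Taking $\phi=\zeta$ and $\phi=\zeta|\nabla f|$, with $\zeta$ a cutoff, then shows that $\nabla f\in L^4(u\,dV)$. This justifies all the integrations by parts.

By the definition of $S$,
$$
\beta:=\big\||\nabla^2f||Rm|\big\|\le C\big(a_0/\sigma+(s+a_0)/t\big).
$$
Taking $\phi=|\nabla Rm|$ and then $\phi=|\nabla f||Rm|$ in (\ref{wt}), we get
\begin{gather*}
\big\||\nabla f||\nabla Rm|\big\|^2\le C\big(a_2^2+a_1^2/\sigma+t^{-3/2}(s+a_0)a_1\big),\\
\big\||\nabla f|^2Rm\big\|\le C\beta+C\big\||\nabla f||\nabla Rm|\big\| .
\end{gather*}
Hence $t\sigma\|u^{-1}\nabla^2(uRm)\|\le C(ta_2+\sqrt t\,a_1+a_0+s)$. Inserting this into (\ref{boch}) and (\ref{down}), and using (\ref{up}), we conclude that $Y\le C\sqrt{YZ}+CZ+C\eps Y$. Thus $Y\le CZ$.
\end{proof}

\begin{Rk}\label{jump}
Different times interact only through (\ref{ode}). Suppose that $L\ge4$ and that, at one time $t_1\le1$, the flow and $u$ are replaced by others satisfying the hypotheses, so that $a_0^2$ and $a_1^2$ (before rescaling) jump by at most $J$. The boundary terms at $t_1$ then only add $CJ$ to the right side of the conclusion.
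\end{Rk}

Next we pass from isoperimetry to entropy, by adapting the transport proof of the logarithmic Sobolev inequality \cite{CE}.

\begin{Lem}\label{lsi}
Let $u$ be a smooth probability density on a Riemannian manifold of infinite volume, with $0<u\le A$, $\int|\nabla u|^2/u\le A$ and $u\log u\in L^1$. Suppose that its superlevel sets satisfy $P\ge A^{-1}\rho^{n-1}$ and $P\ge\om((1-a)\rho^{n-1}-a\rho)$, where $\rho$ is the volume radius. Then
$$
\int\Big(\frac{|\nabla u|^2}u-u\log u\Big)\ge n+\frac n2\log4\pi-C(n,A)\,a .
$$
\end{Lem}

\begin{proof}
Let $v$ be the radially decreasing rearrangement of $u$ on $\Rn$, and let $w=(1-a-ar^{2-n})_+$. The coarea proof of the P\'olya--Szeg\H o inequality gives
$$
\int\frac{|\nabla v|^2}v\le C,\qquad\int w^2\frac{|\nabla v|^2}v\le\int\frac{|\nabla u|^2}u .
$$
Let $\Theta(r)x/r$ be the increasing radial map that carries $v\,dx$ to the measure $(4\pi)^{-n/2}e^{-r^2/4}dx$. Then $\int v\Theta^2=2n$ and $v=(4\pi)^{-n/2}e^{-\Theta^2/4}\Theta'(\Theta/r)^{n-1}$. We use $\log(\Theta'(\Theta/r)^{n-1})\le{\rm div}(\Theta x/r)-n$ and integrate by parts:
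\begin{align*}
\int v\log v+n+\frac n2\log4\pi&\le\int\Big(|\nabla v|\Theta-\frac{v\Theta^2}4\Big)\\
&\le\int w^2\frac{|\nabla v|^2}v+a\int(1+r^{2-n})|\nabla v|\Theta .
\end{align*}
Choose $r_0$ with $A|B_{r_0}|=\frac12$. Outside $B_{r_0}$, the last integral is bounded by the Cauchy--Schwarz inequality. On $B_{r_0}$ we have $\Theta\le C$, so that part is at most $C\int_0^{r_0}|v'|\,dr\le CA$.
\end{proof}

The last lemma removes the weight $u$. Some care is needed, because positive scalar curvature could make $u$ much smaller than $L^{-n/2}$.

\begin{Lem}\label{unw}
Consider a model flow, and let $u=H(0,L;\cdot,\cdot)$. The flow has finite energy if, for all large $L$,
\begin{equation}\label{crit}
\int|R|u\,dV_0+\int_0^L\!\!\int|Rc|^2u\,dV\,dt\le CL^{-n/2}.
\end{equation}
\end{Lem}

\begin{proof}
Put
$$
F(r)=2+\sup_{t\le r^2}\int_{B_r}|R|\,dV_t+\int_0^{r^2}\!\!\int_{B_r}|Rc|^2\,dV\,dt,
$$
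and take $L=2r^2$. Choose a smooth nonincreasing $\psi$, equal to $1$ on $(-\infty,2]$ and to $0$ on $[3,\infty)$, with $\psi''\ge-C\psi$. With $y=\Phi_t(x)$, (\ref{small}) gives $(\pt_t+\Delta)|y|\le C(n)t^{-1/2}$ where $|y|\ge\sqrt t$. So for large $A=A(n)$, the function $w=\psi\big((|y|-A\sqrt t)/\sqrt L\big)$ satisfies $(\pt_t+\Delta)w\ge-Cw/L$. At $t=L/2$ the Gaussian lower bound gives $u\ge cL^{-n/2}w$. By the maximum principle,
$$
u\ge cL^{-n/2}\exp\Big(-\int_0^{r^2}\sup_{B_{Cr}}|R|\,dt\Big)\qquad\text{on }B_r\times[0,r^2].
$$
By (\ref{locR}), on $B_{Cr}\times(0,r^2]$ we have $|R|\le\min\{C,\,C\eps/t,\,Ct^{-n/2}F(C'r)\}$. Splitting the time integral at $t=1$ and $t=F(C'r)^2$, we bound it by $C+C\eps\log F(C'r)$.

By (\ref{rep}) and (\ref{crit}), $\int|R|u\,dV_t\le CL^{-n/2}$ for all $t<L$. Hence $F(r)\le CF(C'r)^{1/2}$ for large $r$. As the curvature is bounded, $F$ grows at most polynomially. Iterating the last inequality therefore shows that $F$ is bounded.
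\end{proof}

\begin{proof}[Proof of Proposition \ref{fin}]
Since $\mi(g(0))<\infty$, there is an $A$ such that all bounded invariant sets satisfy $P\ge\om(\rho^{n-1}-A\rho)$ at $t=0$. The kernel $u=H(0,L;\cdot,\cdot)$ is invariant, and $u\le CL^{-n/2}$ at $t=0$ by Lemma \ref{ker}. Thus, at $t=0$, we have $f\ge-C$ and $L\int R_-u\le CL^{1-n/2}$. As $\cW(0)\le0$, it follows that $\int(L|\nabla f|^2+|f|)u\le C$. Lemma \ref{lsi}, applied to $g(0)/L$ with $a=AL^{1-n/2}$, gives
$$
\int(L|\nabla f|^2+f-n)u\,dV_0\ge-CL^{1-n/2}.
$$
By (\ref{mono}),
$$
L\int|R|u\,dV_0+2\int_0^L\sigma\int|S|^2u\,dV\,dt\le CL^{1-n/2}.
$$
Now Lemma \ref{key} yields (\ref{crit}), and Lemma \ref{unw} applies.
\end{proof}

\section{Convergence and the isoperimetric mass}

In this section $g(t)$ is a model flow of finite energy. By (\ref{rep}) and Lemma \ref{ker}, $\int|R|\,dV_t$ is bounded. By (\ref{total}), the limit
$$
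\mu=\lim_{t\to\infty}\int R\,dV_t
$$
exists. We shall prove the following.

\begin{Prop}\label{value}
The quantity $4\om|\Gamma|\,\mi(g(0))$ equals $\mu$ if $\Gamma\ne\{1\}$, and $\max\{\mu,0\}$ if $\Gamma=\{1\}$.
\end{Prop}

By (\ref{locRc}), $|\nabla^kRc|\le C_kt^{-(n+2)/4-k/2}$, which is integrable at $t=\infty$. So the metrics $g(t)$ are uniformly equivalent and converge smoothly to a complete invariant metric on $\Rn$. The limit is flat, because $|Rm|\le C\eps/t$. We now use its Euclidean coordinates $z$, centered at the origin, in which $\Gamma$ acts linearly as before. We write $g(t)=\delta+h(t)$, so that
$$
h(t)=2\int_t^\infty Rc\,ds,\qquad|h|\le C(1+t)^{-1/4},\qquad|\pt h|\le C(1+t)^{-3/4}.
$$
By dominated convergence, $h(0)\to0$ at infinity.

\begin{Lem}\label{conv}
We have $\sup_{t\ge0}\|\pt h(t)\|_{L^2}<\infty$. Moreover, for each $t>0$,
$$
\rho^nR(\rho z,\rho^2t)\to\mu\,(4\pi t)^{-n/2}e^{-|z|^2/4t}\qquad\text{uniformly in $z$, as }\rho\to\infty .
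$$
\end{Lem}

\begin{proof}
Let $a=\int_t^\infty|\nabla Rc|\,ds$. Integrating the evolution of the Christoffel symbols from $t=\infty$ gives $|\pt h|\le Ca$ and $|\pt^2h|\le C(\int_t^\infty|\nabla^2Rc|\,ds+a^2)$. By Hardy's inequality in $t$, the bound $t^3|\nabla Rc|^2\le C$, and (\ref{locRc}),
$$
\iint|\pt^2h|^2\le C\iint\big(t^2|\nabla^2Rc|^2+t^4|\nabla Rc|^4\big)\le C\iint|Rc|^2<\infty .
$$
Let $\Pi$ be a Fourier multiplier whose symbol is smooth, takes values in $[0,1]$, and has compact support in $\Rn-\{0\}$. Then $\|\Pi\pt h\|_2\le C_\Pi\|\pt^2h\|_2$, which tends to $0$ along a sequence of times. Also $|\frac d{dt}\|\Pi\pt h\|_2^2|\le2\|\Delta h\|_2\|\pt_th\|_2$, which is integrable. So $\|\Pi\pt h(t)\|_2\le C$ independently of $\Pi$ and $t$. Since $h$ is bounded, $\Pi\pt h\to\pt h$ as distributions for the standard exhausting sequence of multipliers. This proves the first claim.

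For the second, take $\psi\in C_c^\infty(\Rn)$ and $p\in\Rn$. For $s\le\rho^2t$ put $\Psi(z,s)=(e^{(t-s/\rho^2)\Delta_\delta}\psi)(z/\rho-p)$. Then
$$
\frac d{ds}\int\Psi R\,dV=\int R\,(\pt_s+\Delta_g)\Psi\,dV+\int\Psi(2|Rc|^2-R^2)\,dV .
$$
We have $|(\pt_s+\Delta_g)\Psi|\le C(\rho^{-2}s^{-1/4}+\rho^{-1}s^{-3/4})$, so the first term contributes $O(\rho^{-1/2})$ after integration in $s$. Also $\Psi$ is bounded, and $\Psi-\Psi(0,0)\to0$ on compact sets, uniformly in $p$. By (\ref{total}),
$$
\int\Psi R\,dV_{\rho^2t}=\mu\,(e^{t\Delta_\delta}\psi)(-p)+o(1)
$$
uniformly in $p$. The rescaled functions are uniformly Lipschitz by (\ref{locR}), so they converge uniformly.
\end{proof}

Let $\Omega$ be $\theta$-regular, with reduced boundary $\Sigma$, Euclidean normal $\nu$, Euclidean volume radius $\rho$, and deficit $D=\mathcal H^{n-1}(\Sigma)-\om\rho^{n-1}$. The theorem of Fusco and Julin \cite{FJ} provides a point $p$ such that, with $d=|z-p|$ and $N=(z-p)/d$,
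\begin{equation}\label{fj}
\rho^{-n-1}|\Omega\triangle B(p,\rho)|^2+\int_\Sigma|\nu-N|^2\le C(n)D .
\end{equation}

\begin{Lem}\label{field}
The field $X=\min\{d/\rho,2\}N$ satisfies $\int_\Sigma|\nu-X|^2\le CD$. Moreover, $|\Omega-B(p,2\rho)|\le C\rho D$.
\end{Lem}

\begin{proof}
Since ${\rm div}N=(n-1)/d$ and $|\Omega|=|B(p,\rho)|$, the divergence theorem gives
$$
\frac12\int_\Sigma|\nu-N|^2=D+(n-1)\int_{\Omega\triangle B(p,\rho)}\Big|\frac1d-\frac1\rho\Big| .
$$
So the last integral is at most $CD$, which gives the second claim. Let $q=|X-N|^2$. Then $q\le1$, $|{\rm div}(qN)|\le C|1/d-1/\rho|$, and $\int_{B(p,\rho)}{\rm div}(qN)=0$. Hence $\int_\Sigma q\le\int_\Omega{\rm div}(qN)+\int_\Sigma(1-N\cdot\nu)\le CD$.
\end{proof}

We now follow the perimeter $P_t(\Omega)$ along the flow. Let $G=Rc-\frac12Rg$, and let $\nu_t$ be the unit normal for $g(t)$. Then $-\frac d{dt}P_t=\int_\Sigma(\frac12R-G(\nu_t,\nu_t))\,dA_t$. We replace one $\nu_t$ by $X$, using $|\nu_t-X|\le|\nu-X|+C|h|$. As in the Pohozaev identity, ${\rm div}\,G=0$ gives
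$$
\int_\Sigma G(X,\nu_t)\,dA_t=\int_\Omega\langle G,\nabla X\rangle\,dV_t .
$$
On $B(p,2\rho)$ we have $\nabla X={\rm Id}/\rho+O(|\pt h|)$, and outside there is an additional error $O(1/\rho)$. Since ${\rm tr}\,G=-\frac{n-2}2R$, Lemma \ref{field} yields
\begin{multline}\label{var}
\Big|\frac d{dt}P_t+\frac12\int_\Sigma R\,dA_t+\frac{n-2}{2\rho}\int_\Omega R\,dV_t\Big|\\
\le C\|Rc\|_{L^2(\Sigma)}\big(\sqrt D+\|h\|_{L^2(\Sigma)}\big)+C\|Rc\|_{L^2(\Omega)}\big(\|\pt h\|_{L^2}+\sqrt{D/\rho}\big).
\end{multline}

Put $\eta(t)^2=\int_{t/2}^t\int|Rc|^2$ and $\ell=\min\{\sqrt t,\rho\}$. Covering $\Rn$ by balls of radius $\sqrt t$ and using (\ref{locRc}) and (\ref{locR}), we find
\begin{equation}\label{cover}
\begin{aligned}
\int_\Sigma|Rc|^2&\le C\theta\ell^{n-1}t^{-1-n/2}\eta^2,&\qquad\int_\Omega|Rc|^2&\le C\ell^nt^{-1-n/2}\eta^2,\\
\int_\Sigma|R|&\le C\theta\ell^{n-1}t^{-n/2},&\int_\Omega|R|&\le C\ell^nt^{-n/2}.
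\end{aligned}
\end{equation}
The function $\eta$ is bounded and tends to $0$ as $t\to\infty$. Therefore, as $\rho\to\infty$,
$$
\int_0^\infty\|Rc\|_{L^2(\Sigma)}\,dt=\sqrt\theta\,o(\sqrt\rho),\qquad\int_0^\infty\|Rc\|_{L^2(\Omega)}\,dt=o(\rho),
$$
uniformly in $\Omega$ and $\theta$. The first integral also controls $\|h(t)\|_{L^2(\Sigma)}$. So the right side of (\ref{var}) has time integral at most $\frac12D+\theta\,o(\rho)$.

Let $\rho_0$ be the volume radius of $\Omega$ for $g(0)$. Since $V_0(\Omega)-|\Omega|=\int_0^\infty\!\int_\Omega R\,dV_t\,dt=O(\rho^2)$, we have
$$
\om\rho_0^{n-1}=\om\rho^{n-1}+\frac{n-1}\rho\int_0^\infty\!\!\int_\Omega R\,dV_t\,dt+O(1).
$$
Integrating (\ref{var}) over $(0,\infty)$, we arrive at
\begin{equation}\label{exp}
\big|P_0(\Omega)-\om\rho_0^{n-1}-D-I\big|\le\tfrac12D+\theta\,o(\rho),
\end{equation}
where
$$
I=\frac12\int_0^\infty\Big(\int_\Sigma R\,dA_t-\frac n\rho\int_\Omega R\,dV_t\Big)dt,\qquad|I|\le C\theta\rho .
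$$

\begin{proof}[Proof of Proposition \ref{value}]
Consider a sequence of $\theta$-regular sets with $\rho\to\infty$ and $D=O(\rho)$. By (\ref{fj}), the sets $(\Omega-p)/\rho$ converge in $L^1$ to the unit ball. Their perimeters converge too, so their perimeter measures converge against bounded continuous functions. Pass to a subsequence with $p/\rho\to p'\in\Rn\cup\{\infty\}$. We apply Lemma \ref{conv} and dominated convergence in $t/\rho^2$, which is justified by (\ref{cover}). If $p'=\infty$, we get $I/\rho\to0$. Otherwise, with the Green function $\mathcal G=|z|^{2-n}/((n-2)\om)$,
$$
\frac I\rho\to\frac\mu2\Big(\int_{\pt B(p',1)}\mathcal G-n\int_{B(p',1)}\mathcal G\Big)=-\frac\mu4\,(1-|p'|^2)_+ .
$$
The equality is Green's formula for the function $\frac12(1-|z-p'|^2)$. If $\Gamma\ne\{1\}$, the invariance of $\Omega$ and (\ref{fj}) give $\gamma p-p=o(\rho)$ for all $\gamma\in\Gamma$, and so $p'=0$.

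Centered balls have $D=0$ and $p'=0$. If $\Gamma=\{1\}$, distant balls with $p'=\infty$ are also admissible, as noted in \cite{JLU}. By (\ref{exp}), $\mi$ is at least the stated value. Conversely, by Lemma \ref{reg}, $\mi$ is approached along a sequence of $\theta$-regular sets. Along it $P_0-\om\rho_0^{n-1}\le C\rho$, so $D=O(\rho)$ by (\ref{exp}). Since $D\ge0$, (\ref{exp}) and the limit of $I/\rho$ give the opposite inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} D)]
Let $\tilde g$ be a model flow of $g(0)$ and let $0<t_0\le T$. By B), $R_-$ is integrable at time $t_0$, and $\tilde g(t)$ has finite energy if and only if $\tilde g(t_0+t)$ does. If neither does, both masses are $+\infty$ by Proposition \ref{fin}. If both do, they have the same $\mu$, and Proposition \ref{value} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ident}]
If $\mi(g)<\infty$, a model flow has finite energy. Then $R\in L^1$, and by Lemma \ref{conv} the chart $z$ has the required properties.

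Conversely, suppose that $R\in L^1$ and that $\pt g\in L^2$ in some chart satisfying (\ref{ale}). Form the model flow in this chart. It has finite energy by Lemma \ref{energy}, so it suffices to show that $\mu=4\om|\Gamma|m(g)$. We have \cite{B}
$$
R(\hg)\sqrt{\det\hg}=\pt_i\big(\pt_j\hh_{ij}-\pt_i\hh_{jj}+O(|\hh||\pt\hh|)\big)+O(|\pt\hh|^2),
$$
and $\hh/|x|\in L^2$ by Hardy's inequality. Testing with $\varphi_r$ shows that $m(\hg(t))$ exists and that
$$
4\om|\Gamma|\,m(\hg(t))=\int R\,dV_t+O(\|\pt\hh(t)\|_2^2).
$$
The left side is constant by the proof of C). By Lemma \ref{energy}, $(\pt_t-\Delta)\hh\in L^2(\Rn\times(0,\infty))$. Duhamel's formula gives
$$
\|\pt\hh(t)\|_2\le\|e^{(t-s)\Delta}\pt\hh(s)\|_2+\|(\pt_t-\Delta)\hh\|_{L^2(\Rn\times(s,\infty))}.
$$
Letting $t\to\infty$ and then $s\to\infty$, we see that $\|\pt\hh(t)\|_2\to0$.
\end{proof}

\section{Continuous initial metrics}

We finally prove Theorem \ref{cont}. Simon's solution \cite{Si} stays uniformly close to the background metric and converges to $g_0$ locally uniformly. Its $k$-th derivatives are $O(t^{-k/2})$. By (\ref{barrier}), each $\hg(t)$ is ALE and the convergence is uniform. By interpolation, the derivatives are $o(t^{-k/2})$ as $t\to0$, and they tend to $0$ at spatial infinity for fixed $t$. By Theorem \ref{main} D), $\mi(\hg(t))$ is constant for $t>0$.

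After rescaling, we may thus assume that $|Rm|\le\eps/t$ and $|\nabla Rm|\le\eps t^{-3/2}$ on $(0,1]$. Let $g(t)=\Phi_t^*\hg(t)$ be the associated Ricci flow on $M$, with $\Phi_1={\rm id}$. It satisfies (\ref{locRc}) and (\ref{locR}). Let $\tilde g(t)$, $t\ge1$, be a model flow of $g(1)$, started at time $1$. Its initial metric can be taken close to $\delta$ in $C^4$, so that (\ref{small}) holds for all $t\ge1$. If $\tilde g$ does not have finite energy, then $\mi(g(1))=\infty$ by Proposition \ref{fin}. Theorem \ref{cont} therefore follows from the next two lemmas.

\begin{Lem}
If $\mi(g_0)<\infty$, then $\tilde g$ has finite energy.
\end{Lem}

\begin{proof}
Let $u=H(0,L;\cdot,t)$ be the kernel of $\tilde g$ for $t\ge1$. At $t=1$ we have $u\le CL^{-n/2}$ by Lemma \ref{ker}. We transfer it to $M$ as follows. Let $\zeta=\sin\vartheta$, where $\vartheta$ is a radial function with $0\le\vartheta\le\pi/2$ and $|\nabla\vartheta|\le1$, compactly supported in the region where $\tilde g(1)=g(1)$. We take $\vartheta=\pi/2$ on $r_1\le|x|\le r_2$, with $r_1$ fixed and $r_2$ so large that $\int_{\{\zeta<1\}}u\le CL^{-n/2}$. For $t<1$, let $u$ be the solution of the conjugate heat equation on $M$ with final value $\zeta^2u/\int\zeta^2u$. As $R\ge0$, it satisfies $u\le CL^{-n/2}$.

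We have $|\nabla(\zeta\sqrt u)|^2\le|\nabla\sqrt u|^2+|\nabla\vartheta|^2u$ and $f\ge-C$. So the transfer increases $\cW$ by at most $CL^{1-n/2}$. It changes the integrals of $|R|$, $|Rm|^2$ and $|\nabla Rm|^2$ against $u$ by $O(L^{-n/2})$. By (\ref{mono}) on both time intervals, for every $s\in(0,1)$,
$$
\cW(s)+2\int_s^L\sigma\int|S|^2u\,dV\,dt\le CL^{1-n/2}.
$$
Choose $s$ so small that $\hg(s)$ and $g_0$ agree up to a factor $1+L^{1-n/2}$. Then Lemma \ref{lsi} applies to $g(s)/(L-s)$ with $a=CL^{1-n/2}$, with constants independent of $s$. As in the proof of Proposition \ref{fin}, we get
$$
L\int Ru\,dV_s+\int_s^L\sigma\int|S|^2u\,dV\,dt\le CL^{1-n/2}.
$$
Lemma \ref{key} and Remark \ref{jump}, with time counted from $s$, give $\int_s^L\!\int|Rm|^2u\le CL^{-n/2}$. On $M$ we have $\int Ru\,dV_1=\int Ru\,dV_s+2\int_s^1\!\int|Rc|^2u$. Hence $\tilde g$ satisfies (\ref{crit}), and Lemma \ref{unw} applies.
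\end{proof}

\begin{Lem}
If $\tilde g$ has finite energy, then $\mi(g_0)=\mi(g(1))$.
\end{Lem}

\begin{proof}
We use the chart $z$ of $\tilde g$ on the end. Enlarge $M_0$ so that it is bounded by a coordinate sphere, outside which $g(1)=\tilde g(1)$. We write $\Lambda_t$ for any quantity of the form $Ct^{-C\eps}$. For $t\le1$, the metric $g(t)$ is $\Lambda_t$-equivalent to $\delta$ on the end. By B), $R(t)\in L^1$. Since $0\le R\le C\eps/t$, (\ref{total}) gives
$$
\int R\,dV_t+\int_t^1\!\!\int|Rc|^2\le\Lambda_t .
$$
By (\ref{locRc}), $\|\nabla Rc\|_2\le\Lambda_t/t$. With Lemma \ref{conv}, this gives $\|\pt g(t)\|_2\le\Lambda_t$.

Let $s\le\frac12$. We identify a set $\Omega\supset M_0$ with the corresponding invariant set in $\Rn$, and suppose that it is $\Lambda_s$-regular, with $\rho$ large. The constants in (\ref{var}) and (\ref{cover}) depend polynomially on the bounds just listed. So for $s\le t\le1$, the quantities $\|Rc\|_{L^2(\Sigma)}$, $\|Rc\|_{L^2(M)}$ and $\int_\Sigma R$ are at most $\Lambda_st^{-3/4}$, and $\|g(t)-\delta\|_{L^2(\Sigma)}\le\Lambda_s\sqrt\rho$. We derive (\ref{var}) on $\Omega-M_0$. The additional boundary term is at most $\Lambda_s\int_{\pt M_0}|Rc|\le\Lambda_st^{-3/4}$. Thus
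\begin{equation}\label{rough}
\Big|\frac d{dt}P_t(\Omega)\Big|\le\Lambda_st^{-3/4}\sqrt{D+\rho},\qquad s\le t\le1 .
\end{equation}

For large $v=\om r^n/n$, let $J_t(v)$ be the infimum of $P_t(\Omega)$ over bounded $\Omega\supset M_0$ with $V_1(\Omega)\ge v$. Let $s'\in\{s,2s\}$. By (\ref{exp}) for $\tilde g$ and (\ref{rough}), a centered ball gives $J_{s'}(v)\le\om r^{n-1}+\Lambda_sr$. By Lemma \ref{reg}, there is a minimizing sequence for $J_{s'}(v)$ consisting of $\Lambda_s$-regular sets, with $r/2\le\rho\le\Lambda_sr$. For these sets, (\ref{exp}) and (\ref{rough}) give
$$
P_{s'}(\Omega)\ge\om r^{n-1}+\tfrac14D-\Lambda_sr,
$$
and hence $D\le\Lambda_sr$. Integrating (\ref{rough}) over $[s,2s]$, for both choices of $s'$, we obtain
$$
|J_s(v)-J_{2s}(v)|\le\Lambda_ss^{1/4}\sqrt r .
$$
This is summable over $s=2^{-j}$, so $|J_s(v)-J_1(v)|\le C\sqrt r$ for all such $s$.

Let $\mathcal I_s(v)$ be the infimum of $P_s(\Omega)$ over all bounded $\Omega$ with $V_s(\Omega)\ge v$. We have $|V_s(\Omega)-V_1(\Omega)|\le\int_0^1\!\int R\le C$. The maps $\Phi_s$ have uniformly bounded displacement, so $M_0$ lies in a bounded set whose $g(s)$-perimeter is at most $C$. Therefore
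$$
J_1(v-C)-C\sqrt r\le\mathcal I_s(v)\le J_1(v+C)+C\sqrt r .
$$
Since $\hg(s)\to g_0$ uniformly, the same inequalities hold for $g_0$, with a larger $C$. By the monotonicity noted in the proof of Lemma \ref{reg}, these profiles determine the isoperimetric masses, and errors $o(r)$ do not affect them. Hence $\mi(g_0)=\mi(g(1))$.
\end{proof}

\end{document}
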